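\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Boundedness of semilinear Duffing equations at resonance without the polynomial growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\ddot x+n^2x+g(x)=p(t)$, where $g$ has bounded derivatives and finite limits at $\pm\infty$, and $p$ is periodic, bounded and measurable. We prove that the Lazer--Leach condition implies the boundedness of all solutions, unless $|\int_0^{2\pi}p(t)e^{\I nt}dt|$ lies in a null set determined by $g$ and $n$. No rate of decay is imposed on the derivatives of $g$. If $|x|^{1/6}g^{(k)}(x)\to0$ for $k\ge1$, then no positive value is exceptional, and the exponent $1/6$ is optimal. We also show that the boundedness theorems of Ortega and Liu hold without any smoothness of the forcing.

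\medskip\noindent
{\it Keywords}: boundedness; resonance; Lazer--Leach condition; oscillating nonlinearities; invariant curves.

\noindent{\it Mathematics Subject Classification}: 34C11, 34C15, 70H08.
\end{abstract}

\section{Introduction and the main results}

Consider the resonant equation
\begin{equation}\label{eq}
\ddot x+n^2x+g(x)=p(t),\qquad n\in\mathbb N^+,
\end{equation}
where $p$ is $2\pi$-periodic and $g$ has finite limits $g(\pm\infty)$. Its behaviour is governed by the numbers
\[
B(p)=\Big|\int_0^{2\pi}p(t)e^{\I nt}\,dt\Big|,\qquad B_*=2\,|g(+\infty)-g(-\infty)|.
\]
For continuous $g$ and $p$, Lazer and Leach \cite{LL} found a periodic solution when
\begin{equation}\label{LL}
B(p)<B_*.
\end{equation}
Alonso and Ortega \cite{AO} showed that large solutions are unbounded when $B(p)>B_*$. Littlewood's boundedness problem for \eqref{eq} asks whether \eqref{LL} makes \emph{all} solutions bounded, that is, whether $\sup_{t\in\mathbb R}(|x|+|\dot x|)<\infty$ for each of them.

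The first positive answer was given by Ortega \cite{O}, for a piecewise linear saturation $g$ and $p\in C^5$. Liu \cite{Liu} treated $p\in C^7$ and $g\in C^6$ under the polynomial growth condition
\begin{equation}\label{poly}
\lim_{|x|\to\infty}x^kg^{(k)}(x)=0,\qquad 1\le k\le6.
\end{equation}
These hypotheses are much stronger than those of Lazer and Leach. Later papers \cite{JPW,XW,WPW} try to weaken \eqref{poly} by adding oscillating terms of special form, and they still require a smooth forcing. For superlinear polynomial equations more is known. Morris \cite{M} needed only a continuous forcing, and Lai \cite{Lai} has recently found the sharp regularity of the coefficients.

In this paper we dispense with \eqref{poly} and with the smoothness of $p$. Throughout, $p\in L^\infty(\mathbb R/2\pi\mathbb Z)$, and we assume:
\begin{itemize}
\item[$(A_1)$] $g$ is Lipschitz and $g'$ has bounded variation on bounded intervals. Outside some bounded interval, $g$ is $C^\infty$ and each of its derivatives is bounded.
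\item[$(A_2)$] The limits $g(\pm\infty)$ exist and are finite.
\end{itemize}

\begin{theorem}\label{T1}
Assume $(A_1)$ and $(A_2)$. There is a set $\mathcal N$ of measure zero, depending only on $g$ and $n$, such that all solutions of \eqref{eq} are bounded whenever $B(p)\in(0,B_*)\setminus\mathcal N$.
\end{theorem}

Together with \cite{AO}, this shows that for continuous $p$ and almost every value of $B(p)$, condition \eqref{LL} is necessary and sufficient for boundedness. The theorem applies, for example, to $g(x)=\arctan x+\sin x/\log(2+x^2)$. A mild decay of the derivatives removes the exceptional set.

\begin{theorem}\label{T2}
Assume $(A_1)$ and $(A_2)$.
\begin{itemize}
\item[(i)] If $|x|^{1/6}g^{(k)}(x)\to0$ as $|x|\to\infty$ for every $k\ge1$, then all solutions of \eqref{eq} are bounded whenever $0<B(p)<B_*$.
\item[(ii)] If $xg^{(k)}(x)\to0$ as $|x|\to\infty$ for $k=1,2,3$, then they are bounded whenever $0\le B(p)<B_*$. Here $C^3$ can replace $C^\infty$ in $(A_1)$.
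\end{itemize}
\end{theorem}

Part (ii) extends the theorems of Ortega and Liu to all bounded measurable forcings. Oscillating terms that do not decay are also allowed if they are small. They need not be periodic.

\begin{theorem}\label{T3}
Assume $(A_1)$ and $(A_2)$. Let $\psi\in C^\infty(\mathbb R)$ be bounded together with each of its derivatives, let $\cJ\subset(0,B_*)$ be a compact interval, and let $p_*>0$. There is $C>0$ with the following property. For each $|\mu|\le1$ there is a set $\mathcal N_\mu$ of measure at most $C\mu^2$ such that all solutions of
\[
\ddot x+n^2x+g(x)+\mu\psi(x)=p(t)
\]
are bounded whenever $\|p\|_\infty\le p_*$ and $B(p)\in\cJ\setminus\mathcal N_\mu$.
\end{theorem}

The last result shows that $\mathcal N$ can be nonempty and that the exponent $1/6$ cannot be lowered. In it, $B(p)=4\pi$ and $B_*=8\pi$.

\begin{theorem}\label{T4}
For $0\le\delta<1/6$, the equation
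\begin{equation}\label{ex}
\ddot x+x+4\arctan x+(1+x^2)^{-\delta/2}\sin x=4\cos t
\end{equation}
has a solution with $|x(t)|+|\dot x(t)|\to\infty$ as $t\to+\infty$.
\end{theorem}

\begin{remark}
The starting point of this work is \cite{WPW}. Its Theorem 1.1 asserts that adding a smooth periodic term of mean zero never destroys boundedness under \eqref{LL}. The case $\delta=0$ of \eqref{ex} shows that some restriction, such as that of Theorem \ref{T3}, is needed. In Subsection 4.4 of \cite{WPW}, the estimate of $\partial_{t_6}^lP$ fails because each $t_6$-derivative falling on $N$ costs a factor $I_6$. We use no result of that paper.
\end{remark}

\begin{remark}
Only finitely many derivatives of $g$ and $\psi$ are used. We do not treat the critical situation $B(p)=B_*$, and we treat $B(p)=0$ only in Theorem \ref{T2}(ii).
\end{remark}

The proofs use no normal form, since the canonical transformations leading to one are the source of \eqref{poly} and of the smoothness of $p$. Instead we estimate the variational equations along true solutions. In a rotating frame, a solution of amplitude $R$ goes around an ellipse in a time of order $R$. The first three derivatives of the return map are controlled by sums of a half-derivative of $g$ over the turning points of the solution. These sums need not be small for a given ellipse and a given forcing, but they are small in mean square over $B(p)$. When one averages over the ellipses instead, the phase has a fold, which costs the factor $R^{1/6}$.

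Several ideas come from earlier work. Lai \cite{Lai} selects an annulus by a mean-square estimate, controlled in an integral norm in time and at the final time, in order to handle rough coefficients in superlinear equations. We apply this principle to oscillations in $x$. Gluing a fundamental domain to renormalize a map is standard, see \cite{Y}. The mechanism behind Theorem \ref{T4} is scattering on a resonance, see \cite{IN}, and the final nested-interval argument is of the type used in \cite{LY}.

Section 2 describes the motion of the turning points. Section 3 estimates the oscillating terms, and Section 4 the variational equations. Theorems \ref{T1}--\ref{T3} are proved in Section 5 and Theorem \ref{T4} in Section 6. The mean-square estimate is proved in the Appendix.

\section{Rotating coordinates and turning points}

Rescale time, divide $g$ and $p$ by $n^2$, and translate time. The equation becomes $\ddot x+x+g(x)=p(t)$, where $p$ has period $L=2\pi n$ and
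\[
b=\frac1L\int_0^Lp(t)e^{\I t}dt\ge0.
\]
In Sections 2--5 we assume $(A_1)$ and that $g$ is bounded. We fix two constants $g_\pm$, which are the limits of $g$ when $(A_2)$ holds, and put $A=(g_+-g_-)/\pi$. Condition \eqref{LL} reads $b<|A|$.

We write the proof for $A>0$. For $A<0$ the function $H$ below is negative, the ellipses are traversed in the opposite direction, and their two apsides are exchanged. Nothing else changes. We also take $g$ smooth, and remove this assumption in Section 5.

Put $z=re^{\I\tau}=(x+\I\dot x)e^{\I t}$ and $\theta=t-\tau$. Then $x=r\cos\theta$, $\dot x=-r\sin\theta$, and
\begin{equation}\label{polar}
\dot z=\I(p-g(x))e^{\I t},\qquad \dot r=-(p-g(x))\sin\theta,\qquad r\dot\tau=(p-g(x))\cos\theta.
\end{equation}
The limit system at infinity is
\begin{equation}\label{limit}
\dot z=\I\,(b-Az/|z|).
\end{equation}
Its orbits are the level curves of $H_0=r(A-b\cos\tau)$. They are ellipses with a focus at the origin, traversed clockwise with period $T_0H_0$, where $T_0=\int_0^{2\pi}(A-b\cos\tau)^{-2}d\tau$.

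Let $b$ lie in a compact interval $\cJ\subset[0,A)$, and let $R$ be large. Choose $\nu>0$ so that the ellipses with $R/2\le H_0\le3R$ and $b$ near $\cJ$ lie in $3\nu R\le r\le R/(3\nu)$. Let $m$ be a sufficiently large absolute integer, and set
\[
\omega=R^{-1/4}+\max_{0\le k\le m}\ \max_\pm\ \sup_{\pm x\ge R^{1/2}}|(g-g_\pm)^{(k)}(x)|.
\]
Under $(A_1)$ and $(A_2)$, interpolation gives $\omega\to0$ as $R\to\infty$.

A constant $K\ge1$ will be chosen in Section 5. All other constants, including those in $O(\cdot)$ and $\asymp$, depend only on $n,\cJ,g_\pm,K$, on bounds for $|p|$ and $|g|$, and on the bounds in $(A_1)$ up to order $m$. We assume that $\omega$ is small in terms of these data.

Take an even smooth cutoff $\chi_0$, equal to $1$ for $\nu\le|s|\le1/\nu$ and supported in $\nu/2\le|s|\le2/\nu$. Write
\[
\varphi(x)=\chi_0(x/R)\,(g(x)-g_{\sgn x}),\qquad g_c=g-\varphi,\qquad \omega_1=\max_{1\le k\le m}\|\varphi^{(k)}\|_\infty.
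\]
Then $\|\varphi\|_{C^m}\le C\omega$, and $g_c=g_\pm$ for $\nu R\le\pm x\le R/\nu$. With $G(x)=\int_0^xg$ and $\sigma=\pm$, define
\[
h_\sigma(r)=\int_{-\pi/2}^{\pi/2}G(\sigma r\cos s)\,ds,\qquad h=\frac{h_++h_-}{2\pi},\qquad H=h(r)-br\cos\tau.
\]
Let $\varphi_\sigma(y)=\sigma\varphi(\sigma y)$ for $y>0$ and $\varphi_\sigma(y)=0$ for $y\le0$. Let $\mathcal F$ be the set of the six functions
\[
f_{\sigma,k}(r)=\int_{-\infty}^r\varphi_\sigma^{(k-1)}(y)\,(r-y)^{-1/2}dy,\qquad \sigma=\pm,\quad k=1,2,3.
\]

\begin{lemma}\label{L1}
Every $f\in\mathcal F$ satisfies, on $\mathbb R$,
\begin{equation}\label{fb}
|f|\le C\omega R^{1/2},\qquad |f'|\le C\omega,\qquad |f(r)-f(r')|\le C\omega|r-r'|^{1/2}.
\end{equation}
For $r,r'\in[2\nu R,R/\nu]$ and $k=1,2,3$,
\begin{equation}\label{abel}
\int_{-\pi/2}^{\pi/2}\varphi^{(k)}(\sigma r\cos s)(\sigma\cos s)^{k+1}ds=\sqrt{2/r}\,f_{\sigma,k}'(r)+O(\omega/R).
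\end{equation}
Moreover $h=Ar+O(\omega R)$, $h'=A+O(\omega)$, $h'''=O(1)$, and
\begin{equation}\label{hb}
h_\sigma''=\sqrt{2/r}\,f_{\sigma,1}'+O(1/R),\qquad |h_\sigma'(r)-h_\sigma'(r')|\le C(|r-r'|/R)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{fb} is immediate. For the second, differentiate under the convolution and integrate by parts on $r-y\ge1$. The third follows from $\int|(y+d)_+^{-1/2}-y_+^{-1/2}|\,dy\le Cd^{1/2}$.

The left side of \eqref{abel} is $2\int^r\varphi_\sigma^{(k)}(y)(y/r)^{k+1}(r^2-y^2)^{-1/2}dy$. The kernel differs from $\sqrt{2/r}\,(r-y)^{-1/2}$ by a function that vanishes at $y=r$ and whose $y$-derivative is $O(R^{-3/2}(r-y)^{-1/2})$. One integration by parts gives \eqref{abel}.

Finally, $h_\sigma'=\sigma\int g(\sigma r\cos s)\cos s\,ds$. The contribution of $g_c$ is
\[
2\sigma g_\sigma+2\sigma\int_0^{\nu R}(g_c(\sigma y)-g_\sigma)\frac{y\,dy}{r\sqrt{r^2-y^2}}.
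\]
Since $\nu R\le r/2$, the $k$-th derivative of this integral is $O(\omega R^{-k})$. The remaining claims follow from this, \eqref{fb} and \eqref{abel}.
\end{proof}

Fix $E\in[R,2R]$ and define the apsidal radii $\rho_\pm$ by $h(\rho_\pm)\mp b\rho_\pm=E$. Let $z_0=\rho_+$, and let $z^0(t)$ be the solution of \eqref{limit} starting at $z_0$. Let $T\asymp R$ be the time at which its argument reaches $-9\pi/4$. \emph{From now on we consider solutions with $|z(0)-z_0|\le K$, on the time interval $[0,T]$.}

During a period, $r$ changes by $O(1)$ and $\tau$ by $O(1/R)$. Also $g(x)=g_{\sgn x}+O(\omega)$ outside a set of times of measure $O(R^{-1/2})$. Hence
\begin{equation}\label{avg}
\frac1L\int_t^{t+L}pe^{\I\theta}=be^{-\I\tau(t)}+O(1/R),\qquad \frac1L\int_t^{t+L}g(x)e^{\I\theta}=A+O(\omega).
\end{equation}
So $z(t+L)-z(t)=\I L(b-Az/|z|)+O(\omega)$, and Gronwall's inequality gives
\begin{equation}\label{close}
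z(t)=z^0(t)+O(\omega R),\qquad 2\nu R\le r(t)\le R/(2\nu).
\end{equation}

Define the turning times $t_j$ by $\theta(t_j)=j\pi$, and put
\[
\sigma_j=(-1)^j,\qquad r_j=r(t_j)=|x(t_j)|,\qquad \tau_j=\tau(t_j),\qquad v_j=Lb\sin\tau_j.
\]
Let $I_j$ be the interval between the two zeros of $x$ next to $t_j$.

\begin{lemma}\label{L2}
{\rm(i)} For bounded $\phi$ and $0\le k\le4$,
\[
\int_{I_j}\phi(x)\cos^k\theta\,dt=\int_{-\pi/2}^{\pi/2}\phi(\sigma_jr_j\cos s)(\sigma_j\cos s)^kds+O(\|\phi\|_\infty/R).
\]
Each side of $t_j$ contributes half of the main term.

{\rm(ii)} We have
\[
r_{j+2n}-r_j=v_j+O(R^{-1}),\qquad \tau_{j+2n}-\tau_j=-L\,\frac{h'(r_j)-b\cos\tau_j}{r_j}+O(R^{-3/2}).
\]

{\rm(iii)} Along the solution,
\[
H(t)-E=\frac1L\int_0^1(1-s)\sum_{0\le t_j\le t}v_j^2\,h_{\sigma_j}''(r_j+sv_j)\,ds+O(1).
\]
In particular $|H(t)-E|\le CR^{1/2}$.
\end{lemma}

\begin{proof}
(i) We have $\frac d{dt}(\dot x^2+x^2)=2(p-g)\dot x$, and $x$ is monotone on each side of $t_j$. Hence
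\[
\dot x^2=r_j^2-x^2+O(r_j-|x|)=(r_j^2-x^2)(1+O(1/R)).
\]
Use $x$ as the variable of integration, and note that $\cos\theta=x/r_j+O(1/R)$.

(ii) Integrate \eqref{polar} over $[t_j,t_{j+2n}]$, which has length $L+O(1/R)$. The terms with $p$ are given by \eqref{avg}. Since
\begin{equation}\label{parts}
g(x)\sin\theta=-\frac1r\frac d{dt}G(x),
\end{equation}
the integral of $g\sin\theta$ is $-[G(x)/r]+O(1/R)=O(1/R)$. By (i) and \eqref{hb}, the integral of $g\cos\theta$ is $Lh'(r_j)+O(R^{-1/2})$.

(iii) By \eqref{polar}, $\frac d{dt}(r\cos\tau)=(g-p)\sin t$, and $p\sin t$ has a bounded primitive. Write $\sin t=\sin\theta\cos\tau+\cos\theta\sin\tau$. By \eqref{parts} and $\frac d{dt}(\cos\tau/r)=O(R^{-2})$, the integral of $g\sin\theta\cos\tau$ over $[0,t]$ is $O(1)$. So (i) gives
\[
[\,br\cos\tau\,]_0^t=\frac1L\sum v_jh_{\sigma_j}'(r_j)+O(1).
\]
On the other hand, by (ii) and Taylor's formula,
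\[
h_{\sigma_j}(r_{j+2n})-h_{\sigma_j}(r_j)=v_jh_{\sigma_j}'(r_j)+v_j^2\int_0^1(1-s)h_{\sigma_j}''(r_j+sv_j)\,ds+O(1/R).
\]
The left sides add up to $L[h(r)]_0^t+O(1)$. Since $H(0)=E+O(1)$, the formula follows. The last bound holds because $h_\sigma''=O(R^{-1/2})$.
\end{proof}

\section{The oscillating terms}

The variational equations will be controlled by
\[
P_k(t)=\int_0^t\varphi^{(k)}(x)\cos^{k+1}\theta\,dt',\qquad k=1,2,3.
\]
By Lemma \ref{L2}(i) and \eqref{abel},
\begin{equation}\label{Psum}
P_k(t)=\sum_{0\le t_j\le t}\sqrt{2/r_j}\,f_{\sigma_j,k}'(r_j)+O(\omega).
\end{equation}
The trivial bound is $C\omega R^{1/2}$, so we must find cancellation.

For a function $W$ on $[0,T]$ put
\[
\|W\|=\Big(\frac1R\int_0^T|W|^{20}dt\Big)^{1/20}.
\]
Sequences indexed by turning times are regarded as step functions. We write $W=\cO(\alpha)$ if $\|W\|\le C\alpha$ and, in addition, $|W(t)|\le C\alpha$ at the times when $\sin\tau=O(R^{-1/2})$. If the partial sums of a sequence are $\cO(\alpha)$, they remain so after inserting bounded weights with increments $O(1/R)$. This follows by summation by parts.

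\subsection{A quantity that does not depend on the solution}

In this section $\cJ\subset(0,A)$. For $\rho\in[2\nu R,R/\nu]$ define
\[
\zeta(\rho)=\frac{h(\rho)-E}{b\rho},\qquad V(\rho)^2=L^2b^2(1-\zeta(\rho)^2).
\]
On $[\rho_-,\rho_+]$ the function $\zeta$ increases from $-1$ to $1$, with $\zeta'\asymp1/R$, and $|\zeta|>1$ elsewhere. The first three derivatives of $V^2$ are $O(1/R)$. On $(\rho_-,\rho_+)$ take $V>0$, and let $\Theta$ be a primitive of $1/V$.

Make a Littlewood--Paley decomposition $f=f_0+\sum_\lambda f_\lambda$ of each $f\in\mathcal F$. Here $\lambda_0=1/(LA)$, the spectrum of $f_0$ lies in $|\xi|\le2\lambda_0$, and for $\lambda=2\lambda_0,4\lambda_0,\dots$ the spectrum of $f_\lambda$ lies in $\lambda/2\le|\xi|\le2\lambda$. The function $f_0$ satisfies \eqref{fb}. Convolution with $y_+^{-1/2}$ has a multiplier of modulus $C|\xi|^{-1/2}$, so
\begin{equation}\label{LP}
\|f_\lambda\|_{C^4}\le C\lambda^{7-m}\omega_1.
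\end{equation}
Factors $\lambda^C$ below have absolute exponents. They are absorbed by \eqref{LP}, since $m$ is large.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Put $\eta_\lambda=1-\chi(\lambda^2V^2)$, extended by zero, and define
\begin{align*}
\mathcal M^\pm(\rho)&=\int_1^R\big(f_0(\rho\pm y)-f_0(\rho)\big)y^{-3/2}dy,\\
S_{\lambda,l}(y)&=R^{-1/2}\int_0^yf_\lambda^{(4)}V^2\eta_\lambda\,e^{2\pi\I l\Theta}\,d\rho,\\
\|S\|_*&=|S(\infty)|+\Big(\frac1R\int_0^{R/\nu}|S(y)|^{20}dy\Big)^{1/20}.
\end{align*}
Finally, set
\[
\cQ=\sum_{f\in\mathcal F}\Big(|\mathcal M^+(\rho_-)|+|\mathcal M^-(\rho_+)|+\sum_{\lambda\le R^{1/100}}\ \sum_{l\ne0}\lambda^4l^{-2}\|S_{\lambda,l}\|_*\Big).
\]
This number depends on $g,n,\cJ,R,E$ and $b$, and otherwise not on $p$.

\begin{proposition}\label{Pmean}
For each $E\in[R,2R]$, and for each $b\in\cJ$ respectively,
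\[
\int_\cJ\cQ^2\,db\le C\omega^2,\qquad \frac1R\int_R^{2R}\cQ^2\,dE\le C(\omega+R^{1/6}\omega_1)^2.
\]
\end{proposition}

The proof is in the Appendix.

\subsection{Estimates along a solution}

\begin{proposition}\label{Psums}
If $\omega+\cQ\le\varepsilon$ and $\varepsilon$ is small enough, then
\begin{equation}\label{good}
H-E=\cO(1),\qquad P_k=\cO(\varepsilon)\quad(k=1,2,3).
\end{equation}
\end{proposition}

\begin{proof}
Fix $s\in[0,1]$ and a residue class of $j$ modulo $2n$. Number its elements consecutively, and put $\rho_j=r_j+sv_j$ and $D_j=1+|H(t_j)-E|$. Lemma \ref{L2} and the identity $b\cos\tau=(h(r)-H)/r$ give
\begin{equation}\label{seq}
\begin{gathered}
\rho_{j+1}-\rho_j=v_j+O(R^{-1}),\qquad \tau_{j+1}-\tau_j=-L\frac{h'(\rho_j)-b\cos\tau_j}{\rho_j}+O(R^{-3/2}),\\
v_j^2=V(\rho_j)^2+O(D_j/R),\qquad D_j\le CR^{1/2}.
\end{gathered}
\end{equation}
Thus $\tau_j$ decreases in steps $\asymp1/R$. The indices split into boundedly many intervals on which $v_j$ is monotone and has one sign. Only $O(R^{1/2})$ indices have $|v_j|<R^{-1/2}$, and the sum of $1/(R|v_j|)$ over the others is $O(\log R)$.

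\medskip\noindent
\emph{Step 1. A summation formula.} Let $f$ be bounded with spectrum in $[-2\lambda,2\lambda]$. For $|v|\le2/\lambda$, obtain $\beta(\cdot,v)$ from $f'$ by applying the multiplier $(e^{\I v\xi}-1)^{-1}-(\I v\xi)^{-1}$, which is smooth for $|v\xi|\le6$. Then $|\beta|+\lambda^{-1}|\nabla\beta|\le C\|f'\|_\infty$, and
\[
f'(\rho)=\frac{f(\rho+v)-f(\rho)}v+\beta(\rho+v,v)-\beta(\rho,v).
\]
Put $\beta_j=\beta(\rho_j,v_j)$. For $0<|v_j|\le1/\lambda$ we get
\begin{equation}\label{tel}
f'(\rho_j)=\frac{f(\rho_{j+1})-f(\rho_j)}{v_j}+\beta_{j+1}-\beta_j+O\Big(\frac{\lambda+|v_j|^{-1}}R\|f'\|_\infty\Big).
\end{equation}
With $f_0$ and $\lambda_0$, this applies to every $j$ with $v_j\ne0$.

\medskip\noindent
\emph{Step 2. High frequencies.} We claim that for $f\in\mathcal F$
\begin{equation}\label{high}
R^{-1/2}\sum_{j\le J}(f-f_0)'(\rho_j)=\cO(\varepsilon\|D\|).
\end{equation}
The terms with $\lambda>R^{1/100}$ contribute $O(\omega)$ by \eqref{LP}. For the others, \eqref{seq} gives
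\[
1=\chi(\lambda^2v_j^2)+\eta_\lambda(\rho_j)+O(\lambda^2R^{-1/2}).
\]
The error term contributes $O(\lambda^2\|f_\lambda'\|_\infty)$. For the first term, estimate the indices with $|v_j|<R^{-1/2}$ trivially. On the others use \eqref{tel} and sum by parts. There $1/v_j$ has variation $O(R^{1/2})$, so the contribution is $O(\lambda\|f_\lambda\|_{C^1})$.

The term with $\eta_\lambda$ lives on the intervals of indices where $|v_j|\ge1/(2\lambda)$. Consider one with $v_j>0$. By \eqref{seq}, the numbers $s_j=\Theta(\rho_j)$ satisfy
\[
s_{j+1}-s_j=1+\delta_j,\qquad |\delta_j|\le C\lambda^3D_j/R<1/2.
\]
Let $U=R^{-1/2}(f_\lambda'\eta_\lambda)\circ\Theta^{-1}$, extended by zero, and let $\Sigma(s)=\sum_{i\ge0}U(s-i)$. Then
\[
U(s_{j+1})=\Sigma(s_{j+1})-\Sigma(s_j+\delta_j).
\]
The first $s_j$ of the interval lies to the left of the support of $U$. Summing from there, we find
\begin{equation}\label{Sig}
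\Big|\sum_{j\le J}U(s_j)\Big|\le|\Sigma(s_J)|+\frac{C\lambda^3}R\sum_jD_j\sup_{|s-s_j|\le1}|\Sigma'(s)|.
\end{equation}
The Euler--Maclaurin formula reads
\[
\Sigma(s)=\int_{-\infty}^sU+\frac{U(s)}2+\frac{U'(s)}{12}+\sum_{l\ne0}\frac1{(2\pi\I l)^3}\int_{-\infty}^sU'''(s')e^{2\pi\I l(s-s')}ds'.
\]
The same formula holds for $\Sigma'$, with the first three terms differentiated and $(2\pi\I l)^2$ in the denominator. Now $ds=d\rho/V$. Hence $\int^sU=R^{-1/2}\int f_\lambda'\eta_\lambda V^{-1}d\rho$, which is $O(\lambda\|f_\lambda\|_\infty)$ by parts. Also
\[
U'''ds=R^{-1/2}\big(f_\lambda^{(4)}V^2\eta_\lambda+O(\lambda^C\|f_\lambda\|_{C^3}/R)\big)d\rho.
\]
Therefore, for $|s-s_j|\le1$,
\[
|\Sigma(s)|+|\Sigma'(s)|\le C\lambda^C\|f_\lambda\|_{C^4}+C\sum_{l\ne0}l^{-2}|S_{\lambda,l}(\rho_j)|.
\]
The points $\rho_j$ are at least $c/\lambda$ apart, and $|S_{\lambda,l}'|\le C\|f_\lambda\|_{C^4}$. So the norm $\|\cdot\|$ of the right side, restricted to our interval, is at most
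\[
C\lambda^C\|f_\lambda\|_{C^4}+C\lambda\sum_{l\neq0}l^{-2}\|S_{\lambda,l}\|_*.
\]
The same bound holds pointwise at the last index of the interval, where $S_{\lambda,l}(\rho_j)=S_{\lambda,l}(\infty)$. An interval with $v_j<0$ is treated in the same way, with $\sum_{i\ge0}U(s+i)$ and $S_{\lambda,l}(\infty)-S_{\lambda,l}(y)$. The times with $\sin\tau=O(R^{-1/2})$ lie outside all these intervals. Apply H\"older's inequality in \eqref{Sig} and sum over $\lambda$. This proves \eqref{high}.

\medskip\noindent
\emph{Step 3. The drift of $H$.} Multiply \eqref{tel} for $f_0$ by $v_j^2$ and sum by parts. By \eqref{fb},
\[
\sum_{j\le J}v_j^2f_0'(\rho_j)=O(\omega R^{1/2}).
\]
Combine this with \eqref{high}, \eqref{hb} and Lemma \ref{L2}(iii). All estimates are uniform in $s$, so $H-E=\cO(1+\varepsilon\|D\|)$. In particular $\|D\|\le C+C\varepsilon\|D\|$. Hence $\|D\|\le C$ and $H-E=\cO(1)$.

\medskip\noindent
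\emph{Step 4. Low frequencies.} By \eqref{Psum} and \eqref{high}, it remains to prove, for $s=0$, that
\begin{equation}\label{low}
R^{-1/2}\sum_{j\le J}f_0'(\rho_j)=\cO(\varepsilon).
\end{equation}
Number the indices from one of the three apsides, so that $\tau_0=-i\pi+O(1/R)$ with $i\in\{0,1,2\}$. Consider those with $|\tau_j-\tau_0|\le\pi/2$. We take $j\ge0$, the other side being symmetric. By Step 3, $\rho_0=\rho_\pm+O(1)$. The sum over $j\le CR^{1/2}$ contributes $O(\omega)$.

From \eqref{seq} we get $|v_j|\asymp j/R$ for $j\ge R^{1/2}$, and $|\rho_j-\rho_0|\le C(1+j^2/R)$. So \eqref{hb} gives $h'(\rho_j)=h'(\rho_0)+O(j/R+R^{-1/2})$. Insert this in \eqref{seq}. We obtain a number $\kappa$ with $|\kappa|\asymp1$, positive at $\rho_-$ and negative at $\rho_+$, such that for $j\ge R^{1/2}$
\[
\frac1{v_{j-1}}-\frac1{v_j}=\frac R{\kappa j^2}\big(1+O(j/R)\big),\qquad \rho_j-\rho_0=\frac{\kappa j^2}{2R}+O(j^3/R^2).
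\]
Use \eqref{tel} and sum by parts, with $f_0(\rho_j)-f_0(\rho_0)=O(\omega jR^{-1/2})$. The boundary terms are $O(\omega R^{1/2})$. By the H\"older bound in \eqref{fb}, the two errors in the last display contribute at most
\[
C\omega\sum_{j\le CR}\frac R{j^2}\Big(\frac{j^2}{R^{3/2}}+\frac{j^{3/2}}R\Big)\le C\omega R^{1/2}.
\]
Thus, for $J\ge R^{1/2}$,
\begin{align*}
R^{-1/2}\sum_{j=0}^Jf_0'(\rho_j)&=\frac{R^{1/2}}\kappa\sum_{R^{1/2}\le j\le J}\frac{f_0(\rho_0+\kappa j^2/2R)-f_0(\rho_0)}{j^2}+O(\omega)\\
&=\kappa'\int_1^{J^2/R}\big(f_0(\rho_0+y\sgn\kappa)-f_0(\rho_0)\big)y^{-3/2}dy+O(\omega),
\end{align*}
where $|\kappa'|\asymp1$. The integrand is $O(\omega/y)$, and $|(\mathcal M^\pm)'|\le C\omega$. So this expression is at most $C\cQ+C\omega\log(2+R/J)$ in modulus. The logarithm has bounded norm, and it is bounded when $J\asymp R$. Each sum in \eqref{low} is a combination of boundedly many complete sums of this kind and at most one incomplete sum. The incomplete sum is $O(\omega)$ when $\sin\tau=O(R^{-1/2})$. This proves \eqref{low}.
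\end{proof}

\section{The variational equations}

In this section $\cJ\subset[0,A)$, and we assume that \eqref{good} holds for some small $\varepsilon\ge\omega$. Put $\Pi=1+|P_1|+|P_2|+|P_3|$. This function is Lipschitz and $\|\Pi\|\le C$. Hence $\Pi\le CR^{1/20}$, and its values at times a bounded distance apart are comparable. Regard $z(t)$ as a function of $z(0)$. Let $M(t)$ be the derivative at $z_0$ of the time-$t$ map of \eqref{limit}.

\begin{proposition}\label{Pvar}
We have $|Dz(t)|\le CR^{1/20}$ on $[0,T]$. If $t\in L\mathbb Z$ and $\tau(t)\in2\pi\mathbb Z+O(R^{-1/2})$, then
\[
|Dz(t)-M(t)|+|D^2z(t)|+|D^3z(t)|\le C\varepsilon.
\]
\end{proposition}

\begin{proof}
To a function $W(t)$ we associate $u$ and $w$ by
\[
W=u\cos\theta+w\sin\theta,\qquad \dot W=w\cos\theta-u\sin\theta.
\]
Then
\begin{equation}\label{uw}
\dot u=-(\ddot W+W)\sin\theta+\dot\tau w,\qquad \dot w=(\ddot W+W)\cos\theta-\dot\tau u.
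\end{equation}
If $W=\partial x$ is a derivative of any order with respect to the initial data, then $\partial z=(u+\I w)e^{\I\tau}$. The energy $\mathcal E=(\dot x^2+x^2)/2+G(x)$ satisfies $\dot{\mathcal E}=p\dot x$. So $\tilde u=\partial\mathcal E/r$ satisfies
\begin{equation}\label{ut}
\dot{\tilde u}=(p\dot W-\dot r\tilde u)/r.
\end{equation}

\medskip\noindent
\emph{Step 1. First derivatives.} Let $Y$ be a first derivative of $x$. Then $\ddot Y+Y=-g'(x)Y$ and $\tilde u=u+gY/r$. Put
\[
P=\int_0^tg'(x)\cos^2\theta\,dt',\qquad \tilde w=w\Big(1-\frac{g\cos\theta}r\Big)+P\tilde u.
\]
Along the solution, $g_c'(x)\neq0$ only where $|x|\le\nu R$, and there $|\dot x|\ge r/2$. Write $g_c'\,dt=d(g_c-g_{\sgn x})/\dot x$ and integrate by parts. The jump at $x=0$ is harmless, since $\cos\theta=0$ there. This gives $P=P_1+O(\omega)$.

Differentiate $\tilde w$ using \eqref{uw} and $\frac d{dt}g(x)=-rg'\sin\theta$. The terms $g'w\sin\theta\cos\theta$ cancel, and $g'\cos^2\theta\,(\tilde u-u)=O(|g'||Y|/R)$. Together with \eqref{ut}, this shows that $X=(\tilde u,\tilde w)$ satisfies
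\[
\dot X=\frac1r\begin{pmatrix}-g\sin\theta&p\cos\theta\\(g-p)\cos\theta&g\sin\theta\end{pmatrix}X+O\Big(\frac\Pi R\big(|P|+|g'(x)|+R^{-1}\big)\Big)X.
\]
We have $|g'(x)|\le\omega$ outside a set of times of measure $O(R^{1/2})$. By the Cauchy--Schwarz inequality, the coefficient in the last term has integral $O(\varepsilon)$. So $X$ is bounded and has bounded variation.

By \eqref{avg} and \eqref{close}, the primitive of the main coefficient differs by $O(\omega)$ from that of
\[
\frac1r\begin{pmatrix}0&b\cos\tau\\A-b\cos\tau&0\end{pmatrix},
\]
evaluated along $z^0$. This matrix is the linearization of \eqref{limit} in the frame $e^{\I\tau}$. An integration by parts and Gronwall's inequality show that $X$ is $O(\varepsilon)$-close to the corresponding solution of the linearized limit system. Now $|u|+|w|\le C\Pi$ at all times, and $(u,w)=X+O(\varepsilon)$ when $\sin\tau=O(R^{-1/2})$. The claims about $Dz$ follow.

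\medskip\noindent
\emph{Step 2. A multilinear estimate.} Call $W$ \emph{tame} if there is a function $\tilde u$ such that
\[
|\tilde u|\le C,\qquad |W|+|\dot W|+R|u-\tilde u|+R|\dot{\tilde u}|\le C\Pi^2,
\]
and $|\ddot W|\le C\Pi^2$ whenever $x\in\operatorname{supp}\varphi$. First derivatives of $x$ are tame by Step 1. We claim that for tame $W_0,\dots,W_k$
\begin{equation}\label{multi}
\Big|\int_0^tg^{(k)}(x)W_0\cdots W_k\,dt'\Big|\le C(|P_k(t)|+\varepsilon).
\end{equation}
This holds for $k=2$ at all times, and for $k=3$ when $|x(t)|\ge\nu R$.

Write $\mathcal W=W_0\cdots W_k$ and $g=g_c+\varphi$. The term with $g_c$ equals $\int(\mathcal W/\dot x)\,dg_c^{(k-1)}(x)$, and we integrate it by parts. The boundary terms vanish if $k=3$ and are $O(\Pi^8/R)=O(\omega)$ if $k=2$. The remaining integral is at most
\[
\frac CR\int_0^T|g_c^{(k-1)}(x)|\,\Pi^8dt.
\]
The times with $|x|\ge R^{1/2}$ contribute $O(\omega)$. By $(A_1)$, the integral of $|g^{(k-1)}|$ over $|x|\le R^{1/2}$ is $O(R^{1/2})$. So each passage through that interval gives $\int|g^{(k-1)}(x)|dt=O(R^{-1/2})$, and these passages contribute $O(R^{-1/2})$ in total.

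For the term with $\varphi$, expand
\[
\mathcal W=\tilde u_0\cdots\tilde u_k\cos^{k+1}\theta+\Xi\sin\theta+O(\Pi^8/R).
\]
Here $\Xi$ is a polynomial in the $u_i$, the $w_i$, $\cos\theta$ and $\sin\theta$. By \eqref{uw}, $|\Xi|+|\dot\Xi|\le C\Pi^8$ when $x\in\operatorname{supp}\varphi$. The first term gives $\int\tilde u_0\cdots\tilde u_k\,dP_k$, which is $O(|P_k(t)|+\varepsilon)$ by parts. The second gives $-\int(\Xi/r)\,d\varphi^{(k-1)}(x)$, which is $O(\omega)$ by parts. The third gives $O(\omega)$. This proves \eqref{multi}.

\medskip\noindent
\emph{Step 3. Higher derivatives.} The first derivatives $Y_1,Y_2$ form a fundamental system of $\ddot Y+(1+g'(x))Y=0$ with Wronskian $1$. A higher derivative $W$ solves $\ddot W+(1+g')W=\mathcal G$ with zero initial data, where
\[
\mathcal G=-g''Y_\alpha Y_\beta\quad\text{or}\quad \mathcal G=-g'''Y_\alpha Y_\beta Y_\gamma-g''(Y_{\alpha\beta}Y_\gamma+Y_{\beta\gamma}Y_\alpha+Y_{\gamma\alpha}Y_\beta).
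\]
Therefore
\begin{equation}\label{duh}
(W,\dot W)=(Y_2,\dot Y_2)\int_0^tY_1\mathcal G-(Y_1,\dot Y_1)\int_0^tY_2\mathcal G.
\end{equation}
For $W=Y_{\alpha\beta}$, \eqref{multi} gives $|W|+|\dot W|\le C\Pi(|P_2|+\varepsilon)$. This is the claim about $D^2z$.

It also shows that $Y_{\alpha\beta}$ is tame. Indeed, $\partial_{\alpha\beta}\mathcal E=ru+O(\Pi^2)$, so $\tilde u=u+O(\Pi^2/R)$. Then \eqref{ut} gives $|\dot{\tilde u}|\le C\Pi^2/R$, and hence $|\tilde u|\le C$. The bound on $\ddot W$ follows from the equation.

At the times in the statement we have $|x(t)|\ge\nu R$. So \eqref{multi} applies to every integral in \eqref{duh} for a third derivative. This gives $|D^3z|\le C\varepsilon$.
\end{proof}

\section{Existence of invariant curves}

We use the following case of Herman's $C^3$ invariant curve theorem \cite[Chapter V]{He}. Here $\mathbb T=\mathbb R/\mathbb Z$.

\begin{theorem}[Herman]\label{Herman}
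There is $\varepsilon_*>0$ with the following property. Let $\mathcal R:\mathbb T\times[-1,1]\to\mathbb T\times\mathbb R$ be a smooth embedding that is $\varepsilon_*$-close in $C^3$ to $(s,y)\mapsto(s+y,y)$. Suppose that every essential simple closed curve meets its image. Then $\mathcal R$ leaves invariant the graph of a continuous function $\mathbb T\to(-1,1)$.
\end{theorem}

\begin{proposition}\label{Pconf}
There is $\varepsilon_0>0$ such that the following holds for large $R$. If $\omega+\cQ\le\varepsilon_0$ for some $E\in[R,2R]$, then every solution with $|z(0)|\le\nu R$ satisfies $|z(t)|\le R/\nu$ for all $t\in\mathbb R$.
\end{proposition}

\begin{proof}
Let $F:z(0)\mapsto z(L)$ be the Poincar\'e map. It is a smooth area-preserving diffeomorphism of the plane. We shall use only \eqref{good}, with $\varepsilon=\varepsilon_0$.

\medskip\noindent
\emph{Step 1. The return map.} For the solution starting at $z_0$, let $N$ be the first integer with $\tau(NL)\le-2\pi$. Then $\tau(NL)=-2\pi+O(1/R)$. Applying \eqref{good} with $K=1$, we get $|F^N(z_0)-z_0|\le C_0$, where $C_0$ does not depend on $K$. Now choose $K$ large in terms of $C_0$, and then choose $\varepsilon$ small.

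By the first bound in Proposition \ref{Pvar}, every solution starting in the disc $|z-z_0|\le K$ has $\tau(NL)=-2\pi+O(R^{-1/2})$. So the second bound applies on the whole disc, at $t=L$ and at $t=NL$.

We have $M(L)=\mathrm{Id}+O(1/R)$. By \eqref{close}, $M(NL)$ is $O(\omega)$-close to the monodromy of $z^0$. The period of \eqref{limit} is $T_0H_0$, so this monodromy is the nontrivial shear
\[
u+\I w\mapsto u+\I\big(w+T_0(A-b)^2u\big).
\]
Also $F(z_0)=z_0-\I L(A-b)+O(\omega)$. Hence, in suitable affine coordinates $(s,y)$ centred at $z_0$,
\[
F=(s+1,\,y)+O(\varepsilon),\qquad F^N=(s+y+c_1,\,y+c_2)+O(\varepsilon)
\]
in $C^3$ on a large square. The constants $c_1,c_2$ are bounded in terms of $C_0$, and the side of the square is proportional to $K$.

\medskip\noindent
\emph{Step 2. Gluing.} Let $\mathcal T(s,y)=(s+1,y)$. Define $\Psi=\mathrm{Id}$ for $|s|\le1/4$ and $\Psi=F\mathcal T^{-1}$ for $|s-1|\le1/4$, and interpolate in between with a fixed cutoff. Extend $\Psi$ by the rule $\Psi\mathcal T=F\Psi$. On a slightly smaller square, $\Psi=\mathrm{Id}+O(\varepsilon)$ in $C^3$.

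The map $\mathcal R=\Psi^{-1}F^N\Psi$ commutes with $\mathcal T$. So it defines an embedding of $\mathbb T\times[-3,3]$, which is $O(\varepsilon)$-close in $C^3$ to $(s+y+c_1,y+c_2)$. The pull-back of the area by $\Psi$ is $\mathcal T$-invariant. It gives an area form on the annulus that $\mathcal R$ preserves.

We check that $\mathcal R$ has zero flux. Let $\gamma_0(s)=\Psi(s,0)$ for $0\le s\le1$, and let $\ell$ be the segment from $F^N\gamma_0(0)$ to $\gamma_0(0)$. Then
\[
\Lambda=\gamma_0+F\gamma_0+\dots+F^{N-1}\gamma_0+\ell
\]
is a loop. Since $F$ preserves area, the cycle $F\Lambda-\Lambda=F^N\gamma_0+F\ell-\gamma_0-\ell$ encloses zero signed area. This cycle lies in the square, and $\ell$ and $F\ell$ project to the same arc of the annulus. So the signed area between the circle $y=0$ and its image under $\mathcal R$ vanishes. It follows that $c_2=O(\varepsilon)$ and that every essential curve meets its image. After a translation of $y$ that removes $c_1$ modulo $1$, Theorem \ref{Herman} gives an invariant graph.

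\medskip\noindent
\emph{Step 3. Confinement.} Lift this graph, map it by $\Psi$, and extend it to a continuous curve $\gamma:\mathbb R\to\mathbb C$ by $\gamma(s+1)=F\gamma(s)$. Invariance of the graph means that $\gamma(s+N)=\gamma(\phi(s))$, where $\phi$ is the lift of a circle homeomorphism and $|\phi(s)-s|\le C$.

Therefore $\Gamma=\gamma(\mathbb R)$ is a closed curve and $F(\Gamma)=\Gamma$. By \eqref{close}, it lies in $2\nu R\le r\le R/(2\nu)$ and winds once around the origin. The component of $\mathbb C\setminus\Gamma$ containing the disc $|z|\le\nu R$ is thus bounded. It is invariant under $F$, because it contains both $0$ and $F(0)$. Since $|\dot z|\le C$, the proposition follows for smooth $g$.

For general $g$, convolve with a mollifier. The bounds in $(A_1)$ hold uniformly, so $\varepsilon_0$ can be chosen uniformly. For fixed $R$, the numbers $\omega$ and $\cQ$ converge as the mollifier shrinks. Solutions converge on compact time intervals. Hence the conclusion passes to the limit, after halving $\varepsilon_0$.
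\end{proof}

All solutions are therefore bounded as soon as the hypothesis of Proposition \ref{Pconf} holds for arbitrarily large $R$. Recall that $b$ is a fixed multiple of $B(p)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $E=R\in\mathbb N$. Since $\omega\to0$, Proposition \ref{Pmean} and Fatou's lemma give $\liminf_{R\to\infty}\cQ=0$ for almost every $b\in\cJ$. This condition involves $p$ only through $b$. Exhaust $(0,A)$ by countably many intervals $\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In case (i) we have $\omega\to0$ and $R^{1/6}\omega_1\to0$. By Proposition \ref{Pmean}, for each $b\in(0,A)$ we can choose $E=E(R)$ so that $\cQ\to0$.

In case (ii) take $m=3$, which suffices for Sections 2 and 4. Then $\omega\to0$ and $R\omega_1\to0$. Hence $|P_k|\le CR\omega_1\to0$. Also $h_\sigma''=O(1/R)$, so $H-E=O(1)$ by Lemma \ref{L2}(iii). Thus \eqref{good} holds directly for every $b\in[0,A)$, and the proof of Proposition \ref{Pconf} applies.
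\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply the preceding results to $g+\mu\psi$, keeping the constants $g_\pm$ of $g$. All constants are uniform for $|\mu|\le1$ and $\|p\|_\infty\le p_*$. Moreover $\limsup_{R\to\infty}\omega\le C|\mu|$. We may assume that $C|\mu|<\varepsilon_0/2$, since otherwise the claim is trivial. Take $E=R\in\mathbb N$. By Chebyshev's inequality, the set of $b\in\cJ$ for which $\cQ>\varepsilon_0/2$ for all large $R$ has measure at most $C\mu^2$.
\end{proof}

\section{On the critical exponent}

We prove Theorem \ref{T4}. Here $n=1$, $b=2$ and $A=4$, and we write $H=r(4-2\cos\tau)$. The letter $R$ denotes a number comparable with $r$ during the turn of $\tau$ under consideration, and $o(1)$ refers to $R\to\infty$. Let $r_j=r(t_j)$ as before, but let $\tau_j$ now be the value of $\tau$ at the zero of $x$ following $t_j$.

Lemma \ref{L2}(i) uses only the boundedness of $g$ and $p$. By stationary phase,
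\[
\int_{-\pi/2}^{\pi/2}g(r\cos s)\cos s\,ds=4\pi+\sqrt{2\pi}\,r^{-1/2-\delta}\sin(r-\pi/4)+O(1/r).
\]
Since $G$ is even and $p$ is a pure harmonic, the proof of Lemma \ref{L2}(ii) works over half a period. It gives
\begin{equation}\label{rec}
\begin{gathered}
r_j-r_{j-1}=2\pi\sin\tau_j+O(R^{-1}),\qquad \tau_j-\tau_{j-1}=\frac{e_j-\pi(4-2\cos\tau_j)}{r_j}+O(R^{-2}),\\
e_j=-\sqrt{2\pi}\,r_j^{-1/2-\delta}\sin(r_j-\pi/4).
\end{gathered}
\end{equation}
For a smooth function $\Lambda=r\ell(\tau)$, it follows that
\begin{equation}\label{inc}
\Lambda(r_j,\tau_j)-\Lambda(r_{j-1},\tau_{j-1})=\pi\dot\Lambda+\ell'(\tau_j)e_j+O(1/R),
\end{equation}
where $\dot\Lambda$ is the derivative along \eqref{limit}. In particular $H$ changes by $O(R^{1/2})$ during a turn, so $r$ does stay comparable with $R$.

\medskip\noindent
\emph{Step 1. The sums of $e_j$.} Suppose that $|\cos\tau_j|\ge\eta\ge R^{-1/3}$ on an interval of indices. Then, on that interval,
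\begin{equation}\label{KL}
\sum e^{\I r_j}=O(R^{1/2}+\eta^{-2}).
\end{equation}
To see this, discard the $O(R^{1/2})$ indices with $|\sin\tau_j|<R^{-1/2}$. For the others put $d_j=e^{2\pi\I\sin\tau_j}-1$, and write
\[
e^{\I r_j}=\frac{e^{\I r_{j+1}}-e^{\I r_j}}{d_j}+O\Big(\frac1{R|d_j|}\Big).
\]
The sequence $1/d_j$ has size and variation $O(R^{1/2}+\eta^{-2})$, and the errors add up to $O(\log R+\eta^{-1})$. Summation by parts gives \eqref{KL}.

Put $\tau^k=\pi/2-k\pi$ and $\varsigma_k=\sin\tau^k=(-1)^k$. Call $|\tau-\tau^k|\le R^{-1/4}$ the $k$-th window. By \eqref{KL}, the partial sums of $e_j$ are $O(1)$ between two windows and $O(R^{1/6-\delta})$ inside a window.

Let $\Phi_k$ be the value of $r_j-2\pi\varsigma_kj$ at $\tau=\tau^k$, and let $H_k$ be the value of $H(r_j,\tau_j)$ at $\tau=\tau^k-\pi/2$. Both are defined by linear interpolation in the decreasing sequence $\tau_j$. They depend continuously on the initial data.

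Let $j_k$ be the index closest to $\tau^k$, and take $R=r_{j_k}$. For bounded $y=(j-j_k)R^{-2/3}$, \eqref{rec} gives
\[
r_j-2\pi\varsigma_kj=\Phi_k-\tfrac{16}3\pi^3\varsigma_ky^3+o(1).
\]
By \eqref{KL}, the part of the window with $|y|\ge y_0$ contributes $O(R^{1/2}+R^{2/3}y_0^{-2})$ to $\sum e^{\I r_j}$. So the sum over the window is $R^{2/3}(c_0e^{\I\Phi_k}+o(1))$, where
\[
c_0=\int_{\mathbb R}\cos\big(\tfrac{16}3\pi^3y^3\big)dy>0.
\]
Apply \eqref{inc} to $H$, for which $\ell'=2\sin\tau$. With a constant $c_1>0$, we obtain
\begin{equation}\label{kick}
H_k-H_{k-1}=-\varsigma_kc_1H_{k-1}^{1/6-\delta}\big(\sin(\Phi_k-\pi/4)+o(1)\big).
\end{equation}

\medskip\noindent
\emph{Step 2. The phases.} For $|\tau-\tau^k|\le\pi/2+O(1/R)$, consider
\[
\Xi_k=\frac H4+2\varsigma_kH\int_\tau^{\tau^k}\frac{ds}{(4-2\cos s)^2}-2\pi\varsigma_kj.
\]
At $j=j_k$ it equals $\Phi_k+O(1)$. The sum of its first two terms has the form $r\ell(\tau)$, with derivative $2\varsigma_k$ along \eqref{limit} and with $\ell'(\tau^k)=0$. By \eqref{inc}, $\Xi_k$ changes by $O(1+R^{-1/4}R^{1/6})$ inside the window and by $O(1)$ outside it. So $\Xi_k=\Phi_k+O(1)$ throughout. Adding $\Xi_k$ and $\Xi_{k+1}$ at $\tau=\tau^k-\pi/2$, we find
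\begin{equation}\label{twist}
\Phi_k+\Phi_{k+1}=\alpha_kH_k+O(1),\qquad \alpha_k=\frac12+2\varsigma_k\int_{\tau^{k+1}}^{\tau^k}\frac{ds}{(4-2\cos s)^2}.
\end{equation}
If $k$ is odd, then $\cos s\le0$ in the integral, and $\alpha_k\ge1/2-\pi/8$. So $\alpha_k>1/10$ for every $k$.

\medskip\noindent
\emph{Step 3. Nested intervals.} Take initial data $x(0)=r>0$, $\dot x(0)=0$, and put $H_0=2r$. Evaluating $\Xi_1$ at $j=0$ gives $\Phi_1=\alpha H_0+O(1)$ with a constant $\alpha\ge1/4$. Fix a large constant $C_1$, and then a much larger $E$.

We construct nested compact intervals $\Delta_k$ of values of $r$, for $k\ge1$, with two properties. On $\Delta_k$ we have $H_{k-1}\in[E+k,E+k+C_1]$, and the range of $\Phi_k$ is an interval of length $2\pi$.

The formula for $\Phi_1$ provides $\Delta_1$. Given $\Delta_k$, \eqref{kick} shows that $H_k$ takes values on $\Delta_k$ below $E+k+1$ and above $E+k+1+C_1$. Choose a subinterval on which its range is exactly $[E+k+1,E+k+1+C_1]$. By \eqref{twist}, the range of $\Phi_{k+1}$ there has length at least $C_1/10-2\pi-C>2\pi$. A further subinterval serves as $\Delta_{k+1}$.

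A point of $\bigcap_k\Delta_k$ gives a solution with $H_k\to\infty$, and hence with $r(t)\to\infty$. \qed

\section{Appendix: proof of Proposition \ref{Pmean}}

Let $\langle\cdot\rangle$ denote either integration over $b\in\cJ$ or the mean over $E\in[R,2R]$.

\subsection{The low frequencies}

The function $\mathcal M^\pm$ is obtained from $\varphi_\sigma^{(k-1)}$ by a Fourier multiplier of modulus at most
\[
C|\xi|^{-1/2}\int_0^\infty\min(|\xi|y,2)\,y^{-3/2}dy\le C.
\]
So $\|\mathcal M^\pm\|_{L^2}^2\le C\omega^2R$. The equations defining $\rho_\pm$ give $|\partial_b\rho_\pm|\asymp R$ and $\partial_E\rho_\pm\asymp1$. Hence $\langle|\mathcal M^\mp(\rho_\pm)|^2\rangle\le C\omega^2$ in both cases.

\subsection{Reduction to a fixed interval}

Let $S(y)$ be an integral from $0$ to $y$ whose integrand is bounded and supported in $[0,R/\nu]$. Write $S(I)$ for the integral over an interval $I$. We claim that
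\begin{equation}\label{dy}
\langle|S(I)|^2\rangle\le\beta^2|I|/R\ \text{ for all }I\quad\Longrightarrow\quad\langle\|S\|_*^2\rangle\le C\beta^2.
\end{equation}
We use the dyadic decomposition of Rademacher and Menshov. The binary expansion of $y\in[0,R/\nu]$ gives $S(y)=\sum_{i\ge1}S_i(y)$. Here $S_i(y)$ is either $0$ or $S(I)$, where $I$ is the dyadic interval of generation $i$ preceding the one that contains $y$. The norm of $S_i$ in $L^{20}(dy/R)$ is at most
\[
C2^{-i/20}\Big(\sum_I|S(I)|^2\Big)^{1/2},
\]
the sum being over generation $i$. Since $\langle\sum_I|S(I)|^2\rangle\le C\beta^2$, Minkowski's inequality gives \eqref{dy}.

\subsection{The average over $b$}

Let $S=S_{\lambda,l}$ and $a=V^2\eta_\lambda$. Majorize the indicator of $\cJ$ by a smooth cutoff $\chi_1$. Then
\[
\langle|S(I)|^2\rangle\le\frac{\|f_\lambda\|_{C^4}^2}R\int_I\int_I|\mathcal K(\rho,\rho')|\,d\rho\,d\rho',
\]
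where
\[
\mathcal K=\int\chi_1(b)\,a(\rho)a(\rho')\exp\Big(2\pi\I l\int_{\rho'}^\rho\frac{dy}{V(y)}\Big)db.
\]
On the support of the integrand, $V\ge c/\lambda$ between $\rho'$ and $\rho$, because $\zeta$ is monotone. We have
\[
\partial_b(1/V)=-L^2bV^{-3}\le-c.
\]
The first three $b$-derivatives of $1/V$ and of $a$ are $O(\lambda^C)$. Thus the derivative of the phase is at least $c|l||\rho-\rho'|$ in modulus, and its next two derivatives are $O(\lambda^C|l||\rho-\rho'|)$. Two integrations by parts give
\[
|\mathcal K|\le C\lambda^C(1+|\rho-\rho'|)^{-2},
\]
uniformly in $l\ne0$. So \eqref{dy} applies with $\beta=C\lambda^C\|f_\lambda\|_{C^4}$. Summing over $l$ and $\lambda$ with \eqref{LP} proves the first inequality of the proposition.

\subsection{The average over $E$}

Now
\[
\partial_E(1/V)=-\frac{L^2b\,\zeta}{\rho V^3}
\]
vanishes where $\zeta=0$. Split $a$ by a smooth partition of unity in the variable $\zeta$. There is one piece supported in $|\zeta|\le2R^{-1/3}$. The other pieces are supported in $\kappa/2\le\pm\zeta\le2\kappa$, with dyadic $\kappa\in[R^{-1/3},1]$.

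The central piece has $\rho$-support of length $O(R^{2/3})$. Its contribution to $\|S\|_*$ is therefore at most $CR^{1/6}\|f_\lambda\|_{C^4}$.

For a piece of size $\kappa$, form the kernel $\mathcal K$ as before, with a smooth cutoff in $E/R$ and the measure $dE/R$. Use the variable $E/(\kappa R)$. In this variable the amplitude has support of bounded length and derivatives $O(\lambda^C)$. Between $\rho'$ and $\rho$, the function $\zeta$ has one sign and $|\zeta|\asymp\kappa$. So the derivative of the phase is at least $c|l|\kappa^2|\rho-\rho'|$ in modulus, and its next two derivatives are $O(\lambda^C|l|\kappa^2|\rho-\rho'|)$. Hence
\[
|\mathcal K|\le C\lambda^C\kappa\,(1+\kappa^2|\rho-\rho'|)^{-2},\qquad \int|\mathcal K|\,d\rho'\le C\lambda^C/\kappa.
\]
So \eqref{dy} applies with $\beta=C\lambda^C\kappa^{-1/2}\|f_\lambda\|_{C^4}$. The sum of $\kappa^{-1/2}$ over the pieces is $O(R^{1/6})$. Summing over $l$ and $\lambda$ with \eqref{LP} proves the second inequality. \qed

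\end{document}
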